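\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{informaltheorem}{Informal Theorem}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}

\title{From Welfare Approximation to Revenue Approximation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Daskalakis and Weinberg~\cite{CDW13} proved that any $\alpha$-approximation algorithm for welfare can be turned, in polynomial time, into an $\epsilon$-Bayesian incentive compatible auction that earns nearly an $\alpha$ fraction of the optimal revenue. Their theorem covers independent additive bidders under arbitrary feasibility constraints. We give a short and elementary proof of it. We keep one counter per incentive constraint, read virtual values off the counters, and update the counters from one sampled type profile per round. A single inequality for the expected squared norm of the counters yields both the revenue guarantee and the incentive guarantee. The proof uses no ellipsoid algorithm, no linear programming and no regret bound.
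\end{abstract}

\section{Introduction}\label{sec:intro}

A seller with one item maximizes her expected revenue by maximizing welfare with respect to suitably transformed bids~\cite{Myerson81}. A central result of algorithmic mechanism design says that a version of this principle holds for many heterogeneous items, even when welfare can only be approximated. The result concerns $m$ bidders, $n$ items, and a family $\cF\subseteq\{0,1\}^{m\times n}$ of permitted allocations. The family is arbitrary, and in particular need not be downward-closed.

\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Multi-Dimensional Mechanism Design Problem (MDMDP).} Each bidder $i$ is additive and draws her vector of item values independently from a known distribution $\cD_i$. Among all Bayesian incentive compatible (BIC) and individually rational (IR) mechanisms that always allocate within $\cF$, find one of maximum expected revenue. We call this revenue $\opt$.
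\end{minipage}}

\medskip\noindent The role of Myerson's transformed bids is played by the following notion.

\begin{definition}[\cite{CDW13}]
Let $A$ be an algorithm that maps $m$ value vectors to an allocation. A \emph{virtual implementation} of $A$ is an allocation rule of the form $(t_1,\ldots,t_m)\mapsto A(\phi_1(t_1),\ldots,\phi_m(t_m))$, where $\phi_i$ maps the types of bidder $i$ to $\mathbb{R}^n$.
\end{definition}

Our purpose is to reprove the main theorem of~\cite{CDW13}. Its formal version is in Section~\ref{sec:theorems}.

\begin{informaltheorem}
Suppose that $A$ approximates the maximum welfare over $\cF$ within a factor $\alpha$. With black-box access to $A$, one can construct and run an $\epsilon$-BIC, IR mechanism with revenue at least $\alpha(\opt-\epsilon)$. The time needed is polynomial in $1/\epsilon$, the running time of $A$, and the size of the lists $\cD_1,\ldots,\cD_m$. The allocation rule is a distribution over virtual implementations of $A$.
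\end{informaltheorem}

\subsection{Approach and Techniques.}

The original proof first replaces the prior by an empirical distribution, relying on~\cite{CDW12} to control the error. It then runs one ellipsoid algorithm inside another, over a region that need not be convex, and decomposes the resulting interim rule into outputs of $A$. This requires bounds on volumes and on the bit complexity of vertices. A randomized $A$ must also be made deterministic, by a union bound over all possible queries.

We never search for an interim rule, so we never have to test or decompose one. The proof has two steps.
\begin{enumerate}
\item For any nonnegative weights $\lambda$ on the incentive constraints, one call to $A$ implements an auction $M(\lambda)$ whose revenue, minus its $\lambda$-weighted gains from lying, is at least $\alpha\opt$ (Section~\ref{sec:auction}). Only this step uses the guarantee of $A$, and it does so for one $\lambda$ at a time. Hence it is irrelevant whether the answers of $A$ fit together into a convex set.
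\item Start at $\lambda=0$. Repeatedly simulate $M(\lambda)$ and add to each weight a small multiple of the observed gain from the corresponding lie. By the first step, $\|\lambda\|^2$ grows slowly in expectation. Since $\|\lambda\|^2$ cannot be negative, the average revenue is high. Since $\lambda$ stays small, the average gain from each lie is small (Section~\ref{sec:revenue}).
\end{enumerate}
Our mechanism runs this process for a random number of rounds and applies the current $M(\lambda)$ to the real bids. The simulation belongs to the mechanism's private randomness. Risk-neutral bidders care only about its expectation, so none of the estimates has to be accurate. Hoeffding's inequality, the only outside result we use, enters once at the end to turn the mechanism into an explicit list of auctions.

\subsection{Related Work}

\subsubsection{Reductions from Revenue to Welfare.}
The reduction was proved for exact welfare algorithms in~\cite{CDW12} and for approximation algorithms in~\cite{CDW13}. Cai, Oikonomou, Velegkas and Zhao~\cite{COVZ21} transform its $\epsilon$-BIC output into an exactly BIC mechanism, using the reduction as a subroutine.

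The closest work, and the simplest earlier approach that we know, is that of Bhalgat, Gollapudi and Munagala~\cite{BGM13}. They replace the ellipsoid algorithm by multiplicative weights and play a uniformly random round, an idea that we reuse. Their weights sit on the equations that tie interim variables to ex post variables. Each round therefore solves a linear program containing the incentive constraints and a revenue target, and estimates the equations from a large batch of samples. Their running time is polynomial in the reciprocal of the smallest type probability, which can be exponential in the input size. Their treatment of approximation algorithms assumes downward-closed constraints. Our weights sit on the incentive constraints themselves, and each round is an explicit formula applied to one sampled profile. We need no linear program, revenue target, regret theorem or per-round error analysis, and neither restriction arises.

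\subsubsection{Duality in Mechanism Design.}
The formula by which weights on incentive constraints define virtual values is that of Cai, Devanur and Weinberg~\cite{CDeW16}. They require the weights to form a flow. We allow arbitrary nonnegative weights, and a bounded rebate absorbs any imbalance. Sampling the other bidders separately for each fixed type appears in~\cite{CDW12}. Treating samples as the mechanism's own randomness is familiar from reductions for welfare~\cite{HKM11}.

\subsubsection{Queues and Approximation Oracles.}
Our update is a stochastic dual subgradient step. Its analysis is the \emph{drift-plus-penalty} argument of queueing theory, which we take from Neely~\cite{Neely10,Neely14} and prove in full. Neely~\cite{Neely13} also used such counters to enforce equilibrium constraints in repeated games. The principle that approximate responses compete with a scaled benchmark is known in scheduling~\cite{LS05} and in online learning~\cite{KKL09,GM25}. We claim none of these ingredients as new. Our contribution is to show that, applied directly to the incentive constraints, they give the whole theorem of~\cite{CDW13} in a few lines.

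\section{Preliminaries and notation}\label{sec:notation}

\subsection{MDMDP.}

The support of $\cD_i$ is a finite set $T_i\subseteq[0,1]^n$ of \emph{types}, and type $s$ has probability $q_i(s)>0$. Put $\cD=\times_i\cD_i$ and $T=n\sum_i|T_i|$, so that $mn\le T$. All values and probabilities are rationals whose numerators and denominators have at most $\ell$ bits. As in~\cite{CDW13}, we have a sampling oracle for $\cD$, and payments may be negative. Bidders are risk-neutral and quasi-linear.

For an allocation $x\in\cF$, the vector $x_i\in\{0,1\}^n$ is the bundle of bidder $i$. The algorithm $A$ may be randomized. On rational inputs $v_1,\ldots,v_m\in\mathbb{R}^n$ it returns some $x\in\cF$ with
\begin{equation}\label{eq:A}
\E\Big[\sum_i v_i\cdot x_i\Big]\ \ge\ \alpha\max_{y\in\cF}\sum_i v_i\cdot y_i ,
\end{equation}
where $0<\alpha\le1$. As in~\cite{CDW13}, this is required also of inputs with negative coordinates. We write $rt_A(b)$ for the running time of $A$ on inputs of at most $b$ bits.

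\subsection{Reduced Forms and Incentives.}

Fix a mechanism. Let $\pi_i(s)\in[0,1]^n$ and $p_i(s)$ be the expected bundle and expected payment of bidder $i$ when she reports $s$ and the others are truthful. Let $u_i(s)=s\cdot\pi_i(s)-p_i(s)$ be her utility from truthful reporting. We call $z=(\pi,u)$ the \emph{reduced form} of the mechanism. The expected revenue, and the gain of type $s\in T_i$ from reporting $r\in T_i$, are the following linear functions of $z$:
\begin{align*}
\rev(z)&=\sum_{i}\sum_{s\in T_i}q_i(s)\big(s\cdot\pi_i(s)-u_i(s)\big),\\
g_{isr}(z)&=u_i(r)+(s-r)\cdot\pi_i(r)-u_i(s).
\end{align*}
Write $g(z)$ for the vector of all the gains. The mechanism is \emph{BIC} if $g(z)\le0$ and \emph{IR} if $u\ge0$. It is \emph{ex post IR} if a truthful bidder has nonnegative utility in every outcome.

Let $v_{\max}$ be the largest coordinate of any type. The mechanism is \emph{$\epsilon$-BIC} if every gain is at most $\epsilon v_{\max}$, which implies $\epsilon$-BIC in the sense of~\cite{CDW13}. We assume $v_{\max}=1$. Indeed, dividing the values by $v_{\max}$ and scaling the payments back afterwards at most doubles $\ell$, and does not increase any additive loss of revenue. (If $v_{\max}=0$, charging nothing is optimal.)

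Let $\cB$ be the box of all vectors $(\pi,u)$ with $\pi_i(s)\in[0,1]^n$ and $u_i(s)\in[0,n]$, whether or not they come from a mechanism. We need two simple facts about it, proved in Appendix~\ref{app:notation}. Norms are Euclidean.

\begin{fact}\label{fact:bounds}
Every $z\in\cB$ satisfies $|\rev(z)|\le T$, $|g_{isr}(z)|\le 2n$ and $\|g(z)\|^2\le4T^2$.
\end{fact}

\begin{fact}\label{fact:box}
$\opt$ is the supremum of the revenues of the BIC mechanisms whose reduced forms lie in $\cB$.
\end{fact}

\section{The Virtual Auction $M(\lambda)$}\label{sec:auction}

Let $\lambda=(\lambda_{isr})\ge0$ assign a rational weight to each incentive constraint. Collecting the coefficients of $\pi_i(s)$ and $u_i(s)$ gives the identity
\begin{equation}\label{eq:lagrangian}
\rev(z)-\lambda\cdot g(z)=\sum_{i,s}q_i(s)\,\phi_i(s)\cdot\pi_i(s)+\sum_{i,s}b_i(s)\,u_i(s),
\end{equation}
where
\begin{equation}\label{eq:phi}
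\phi_i(s)=s-\frac1{q_i(s)}\sum_{r\in T_i}\lambda_{irs}\,(r-s),
\qquad
b_i(s)=\sum_{r\in T_i}(\lambda_{isr}-\lambda_{irs})-q_i(s).
\end{equation}
The first sum in~\eqref{eq:lagrangian} is an expected welfare, which $A$ approximately maximizes. The second sum is maximized over $\cB$ by setting each utility to $0$ or $n$. This suggests an auction.

\begin{definition}\label{def:M}
Let $\rho_i(s)=n$ if $b_i(s)>0$, and $\rho_i(s)=0$ otherwise. On bids $t$, the auction $M(\lambda)$ chooses the allocation $x=A(\phi_1(t_1),\ldots,\phi_m(t_m))$ and charges bidder $i$ the amount $t_i\cdot x_i-\rho_i(t_i)$. We denote its reduced form by $z(\lambda)$.
\end{definition}

Thus each bidder pays her bid for what she receives, less a rebate. A truthful bidder's utility equals her rebate in every outcome. So $M(\lambda)$ is ex post IR, the $u$-part of $z(\lambda)$ is $\rho$, and $z(\lambda)\in\cB$. The auction may be far from truthful, but it satisfies the following inequality, proved in Appendix~\ref{app:auction}.

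\begin{lemma}\label{lem:response}
For every $\lambda\ge0$,\quad $\lambda\cdot g(z(\lambda))\le\rev(z(\lambda))-\alpha\opt$.
\end{lemma}

\section{Approximately Maximizing Revenue using $M(\lambda)$}\label{sec:revenue}

Assume that $1/\epsilon$ is a positive integer, and set
\[
\gamma=\frac{\epsilon}{2T^2},\qquad K=\frac{8T^3}{\epsilon^3}.
\]
Figure~\ref{fig:mechanism} defines a random sequence of weights $\lambda^0,\ldots,\lambda^K$ and our mechanism $\overline M$.

\begin{figure}[ht]
\fbox{\begin{minipage}{0.97\textwidth}
\textbf{The weights.} Let $\lambda^0=0$. For $k=0,\ldots,K-1$:
\begin{enumerate}
\item Draw a fresh profile $t\sim\cD$.
\item For each bidder $i$ and type $s\in T_i$, run $M(\lambda^k)$ on $(s,t_{-i})$ with fresh coins, and let $\hat\pi_i(s)\in\{0,1\}^n$ be the bundle that $i$ receives. Let $\hat z^k=(\hat\pi,\rho)$, where $\rho$ is the rebate vector of $M(\lambda^k)$.
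\item Set $\lambda^{k+1}=\max\{0,\ \lambda^k+\gamma\,g(\hat z^k)\}$, coordinate by coordinate.
\end{enumerate}
\textbf{The mechanism $\overline M$.} Privately, and independently of the bids, generate the weights and draw $\kappa$ uniformly from $\{0,\ldots,K-1\}$. Run $M(\lambda^\kappa)$ on the bids.
\end{minipage}}
\caption{The reduction.}\label{fig:mechanism}
\end{figure}

The vector $\hat z^k$ lies in $\cB$. Because the bidders are independent, it is an unbiased estimate of the current reduced form:
\begin{equation}\label{eq:unbiased}
\E[\hat z^k\mid\lambda^k]=z(\lambda^k).
\end{equation}
Every type is simulated in every round, so rare types need no special care. The reduced form of $\overline M$ is
\begin{equation}\label{eq:zbar}
\bar z=\frac1K\sum_{k=0}^{K-1}\E\big[z(\lambda^k)\big]=\frac1K\sum_{k=0}^{K-1}\E\big[\hat z^k\big].
\end{equation}
Expanding $\|\lambda^{k+1}\|^2$ and applying Lemma~\ref{lem:response} to the cross term gives our main inequality. Both guarantees follow from it. The proofs are in Appendix~\ref{app:revenue}.

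\begin{lemma}\label{lem:drift}
$\E\|\lambda^K\|^2\le2\gamma K\big(\rev(\bar z)-\alpha\opt+\epsilon\big)$.
\end{lemma}

\begin{proposition}\label{prop:main}
$\overline M$ is $\epsilon$-BIC and ex post IR, and its expected revenue is at least $\alpha\opt-\epsilon$.
\end{proposition}

Proposition~\ref{prop:main} has no failure probability. One may prefer to do the simulation in advance and publish an explicit mechanism. For that it suffices to sample from $\overline M$.

\begin{corollary}\label{cor:list}
Let $\eta\in(0,1)$, and draw $H=\lceil8T^2\epsilon^{-2}\ln(2T^2/\eta)\rceil$ independent copies $\mu^1,\ldots,\mu^H$ of $\lambda^\kappa$. With probability at least $1-\eta$, the uniform lottery over $M(\mu^1),\ldots,M(\mu^H)$ is $2\epsilon$-BIC and has expected revenue at least $\alpha\opt-2\epsilon$. It is always ex post IR.
\end{corollary}

\section{Runtime}\label{sec:runtime}

The weights change only by addition and by truncation at zero, so they keep a common denominator and need no rounding. This gives the following bound, proved in Appendix~\ref{app:runtime}.

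\begin{lemma}\label{lem:runtime}
One execution of $\overline M$ makes at most $8T^4/\epsilon^3$ calls to $A$, each on an input of $\poly(T,\ell,\log(1/\epsilon))$ bits. The remaining work takes time $\poly(T,\ell,1/\epsilon)$.
\end{lemma}

\section{Formal Theorem Statements}\label{sec:theorems}

\begin{theorem}\label{thm:main}
Let $\epsilon,\eta\in(0,1)$, let $\cD$ be a product distribution over bidders with finite support in $[0,1]^{nm}$, and let $\cF$ be arbitrary. Given black-box access to an algorithm $A$ satisfying~\eqref{eq:A}, a randomized algorithm outputs an explicit mechanism in time
\[
\poly\big(T,\ell,1/\epsilon,\log(1/\eta)\big)\cdot rt_A\big(\poly(T,\ell,\log(1/\epsilon))\big).
\]
The mechanism is ex post IR, its allocation rule is a distribution over virtual implementations of $A$, and it can be run within the same time bound. With probability at least $1-\eta$, it is $\epsilon$-BIC and has expected revenue at least $\alpha\opt-\epsilon$.
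\end{theorem}

The theorem is Corollary~\ref{cor:list}, applied with $1/\lceil2/\epsilon\rceil$ in place of $\epsilon$, together with Lemma~\ref{lem:runtime} for each of the $H$ draws. The algorithm needs to know neither $\cF$ nor $\alpha$.

In~\cite{CDW13} the revenue bound is written as $\alpha(\opt-\epsilon)$, and $\alpha$ is an absolute constant (Definition~2 there). Applying Theorem~\ref{thm:main} with $\alpha\epsilon$ in place of $\epsilon$ gives exactly that bound, at the cost of a factor $\poly(1/\alpha)$ in time. Even this factor can be avoided. Charging each bidder an extra $\epsilon/m$ leaves all gains unchanged and raises the revenue to at least $\alpha\opt$, for every $\alpha$. Truthful utilities are then at least $-\epsilon/m$, the same kind of approximate IR that the mechanism of~\cite{CDW13} has before its final rebate.

Appendix~\ref{app:budgets} shows that the argument also accommodates hard budgets. We do not revisit the further results of~\cite{CDW13} on item-symmetric settings and on general polytopes.

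\appendix

\section{Omitted Proofs from Section~\ref{sec:notation}}\label{app:notation}

\begin{proof}[Proof of Fact~\ref{fact:bounds}]
Both $s\cdot\pi_i(s)$ and $u_i(s)$ lie in $[0,n]$, so $|\rev(z)|\le mn\le T$. Both $u_i(r)-u_i(s)$ and $(s-r)\cdot\pi_i(r)$ lie in $[-n,n]$, so $|g_{isr}(z)|\le2n$. There are $\sum_i|T_i|^2\le(T/n)^2$ gains, so $\|g(z)\|^2\le4T^2$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:box}]
A mechanism with reduced form in $\cB$ is IR. Conversely, take a BIC and IR mechanism, and raise all payments of each bidder $i$ by $\min_r u_i(r)\ge0$. This preserves BIC and IR and does not lower the revenue. Now some $r\in T_i$ has $u_i(r)=0$. For every $s\in T_i$, the constraint $g_{irs}\le0$ then gives $u_i(s)\le(s-r)\cdot\pi_i(s)\le n$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:auction}}\label{app:auction}

\begin{proof}[Proof of Lemma~\ref{lem:response}]
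Write $z(\lambda)=(\pi,\rho)$, and let $z^*=(\pi^*,u^*)\in\cB$ be the reduced form of any BIC mechanism. For any allocation rule, the first sum in~\eqref{eq:lagrangian} equals $\E[\sum_i\phi_i(t_i)\cdot x_i]$, where $t\sim\cD$ and $x$ is the allocation chosen on $t$. Applying~\eqref{eq:A} to each profile therefore gives
\[
\sum_{i,s}q_i(s)\,\phi_i(s)\cdot\pi_i(s)\ \ge\ \alpha\,\E\Big[\max_{y\in\cF}\sum_i\phi_i(t_i)\cdot y_i\Big]\ \ge\ \alpha\sum_{i,s}q_i(s)\,\phi_i(s)\cdot\pi^*_i(s).
\]
Next, $\rho_i(s)$ maximizes $b_i(s)\,w$ over $w\in[0,n]$, and $\alpha u^*_i(s)\in[0,n]$. Hence $b_i(s)\rho_i(s)\ge\alpha\,b_i(s)u^*_i(s)$. Adding these inequalities and using~\eqref{eq:lagrangian},
\[
\rev(z(\lambda))-\lambda\cdot g(z(\lambda))\ \ge\ \alpha\big(\rev(z^*)-\lambda\cdot g(z^*)\big)\ \ge\ \alpha\rev(z^*),
\]
where the last step holds because $\lambda\ge0$ and $g(z^*)\le0$. Take the supremum over $z^*$ and apply Fact~\ref{fact:box}.
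\end{proof}

\section{Omitted Proofs from Section~\ref{sec:revenue}}\label{app:revenue}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Truncation at zero does not increase the norm. So, by Fact~\ref{fact:bounds},
\[
\|\lambda^{k+1}\|^2\ \le\ \|\lambda^k\|^2+2\gamma\,\lambda^k\cdot g(\hat z^k)+4\gamma^2T^2 .
\]
The last term equals $2\gamma\epsilon$. Condition on $\lambda^k$, and use~\eqref{eq:unbiased}, the linearity of $g$ and Lemma~\ref{lem:response}:
\[
\E\big[\|\lambda^{k+1}\|^2\mid\lambda^k\big]\ \le\ \|\lambda^k\|^2+2\gamma\big(\rev(z(\lambda^k))-\alpha\opt+\epsilon\big).
\]
Take expectations and sum over $k=0,\ldots,K-1$, using $\lambda^0=0$, \eqref{eq:zbar} and the linearity of $\rev$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
$\overline M$ is ex post IR because every $M(\lambda)$ is. The left side in Lemma~\ref{lem:drift} is nonnegative, so $\rev(\bar z)\ge\alpha\opt-\epsilon$.

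The right side is at most $4\gamma KT$, because $\rev(\bar z)\le T$, $\opt\ge0$ and $\epsilon\le T$. Fix a constraint $c=(i,s,r)$. The update satisfies $\lambda_c^{k+1}\ge\lambda_c^k+\gamma g_c(\hat z^k)$. Summing over $k$ and taking expectations,
\[
\gamma K\,g_c(\bar z)\ \le\ \E[\lambda^K_c]\ \le\ \sqrt{\E\|\lambda^K\|^2}\ \le\ \sqrt{4\gamma KT}.
\]
Since $\gamma K=4T/\epsilon^2$, this says that $g_c(\bar z)\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Hoeffding's inequality~\cite{Hoeffding63} states that the average of $H$ independent random variables, each with values in an interval of length $w$, exceeds its mean by $\epsilon$ or more with probability at most $\exp(-2H\epsilon^2/w^2)$. The vectors $z(\mu^h)$ are independent, lie in $\cB$ and have mean $\bar z$. Their average is the reduced form of the lottery. Apply the inequality to $-\rev$ and to each gain, with $w=4T$ by Fact~\ref{fact:bounds}. There are at most $2T^2$ such functions, and each bound fails with probability at most $\eta/(2T^2)$. A union bound and Proposition~\ref{prop:main} complete the proof.
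\end{proof}

\section{Omitted Proofs from Section~\ref{sec:runtime}}\label{app:runtime}

\begin{proof}[Proof of Lemma~\ref{lem:runtime}]
Computing $\lambda^\kappa$ takes fewer than $K$ rounds, each with at most $T$ calls to $A$ and $\poly(T)$ arithmetic operations. One more call handles the bids, for a total of at most $KT$.

Let $Q\le2^{T\ell}$ be the product of the denominators of the $T$ coordinates of the types. The vector $\hat z^k$ is integral, so each $g_c(\hat z^k)$ is an integer multiple of $1/Q$, of absolute value at most $2n$. By induction, each $\lambda^k_c$ is an integer multiple of $\gamma/Q$ in $[0,2n\gamma K]$. The sums over $r$ in~\eqref{eq:phi} are therefore, in each coordinate, integer multiples of $\gamma/Q^2$ of absolute value at most $2\gamma KT$. Each is then combined with at most two input numbers. As $1/\gamma=2T^2/\epsilon$ is an integer, every number that arises has $O(T\ell+\log(T/\epsilon))$ bits. An input to $A$ consists of $mn\le T$ such numbers.
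\end{proof}

\section{Extension of Theorem~\ref{thm:main} to Budgets}\label{app:budgets}

Suppose that bidder $i$ may never pay more than a public budget $B_i\ge0$ of bit complexity $\ell$, and let $\opt$ refer to mechanisms that obey the budgets. Use the coordinates $z=(\pi,p)$, and redefine $\cB$ by requiring $p_i(s)\in I_i=[-n,\min\{n,B_i\}]$ in place of the condition on $u$. Append the IR constraints $p_i(s)-s\cdot\pi_i(s)\le0$ to $g$. At most $\sum_i|T_i|^2$ coordinates of $g$ are not identically zero, and each has absolute value at most $3n$ on $\cB$. Thus $\|g\|^2\le9T^2$, and still $|\rev|\le T$.

The benchmark may again be taken in $\cB$. IR and the budget give $p_i(s)\le\min\{n,B_i\}$. If all of bidder $i$'s interim prices are negative, raise them equally until the largest is $0$, which preserves all constraints on $z$. BIC gives $p_i(s)-p_i(r)\le n$ for all $s,r$, so every price is now at least $-n$.

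The function $\rev-\lambda\cdot g$ is still linear in $z$. Let $M(\lambda)$ take $\phi_i(s)$ to be the coefficient of $\pi_i(s)$ divided by $q_i(s)$, and let it charge type $s$ the endpoint of $I_i$ that maximizes the term in $p_i(s)$. Since $\alpha I_i\subseteq I_i$, the proof of Lemma~\ref{lem:response} applies unchanged. Let $\hat z^k$ record these prices in place of the rebates, and take $\gamma=\epsilon/(5T^2)$ and $K=20T^3/\epsilon^3$. Then $9\gamma^2T^2\le2\gamma\epsilon$ and $\gamma K=4T/\epsilon^2$. So the proofs of Lemma~\ref{lem:drift} and Proposition~\ref{prop:main} give $\rev(\bar z)\ge\alpha\opt-\epsilon$ and $g_c(\bar z)\le\epsilon$ for every $c$.

Lowering all payments by $\epsilon$ now yields an $\epsilon$-BIC, interim IR mechanism that obeys the budgets in every outcome and earns at least $\alpha\opt-(m+1)\epsilon$. The factor $m+1$ is removed by rescaling $\epsilon$. Corollary~\ref{cor:list} and Lemma~\ref{lem:runtime} carry over with larger constants, once $Q$ includes the denominators of the budgets.

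\end{document}
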